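\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A characterization of ultrasimplicial dimension groups by their finite rank ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the problem, going back to Elliott, of which dimension groups are ultrasimplicial, that is, direct limits of groups $(\Z^r,\N^r)$ with injective connecting maps.
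We prove that a dimension group, of any rank and with any ideal structure, is ultrasimplicial if and only if its finite rank ideals are, and that this depends only on the simple subquotients of those ideals.
In particular, every dimension group without nonzero ideals of finite rank is ultrasimplicial.
Marra's theorem on lattice-ordered groups is another consequence.
We also determine exactly which simple dimension groups of finite rank with a unique state are ultrasimplicial.
\end{abstract}

\section{Introduction}

Dimension groups are the ordered $K_0$-groups of AF algebras \cite{Elliott:AF}, and they are also basic invariants of Markov chains and minimal Cantor systems \cite{DurandPerrin}.
By the theorem of Grillet and of Effros, Handelman and Shen \cite{Grillet,EHS}, every dimension group is a direct limit of simplicial groups $(\Z^r,\N^r)$.
The connecting maps produced by this theorem usually have kernels, so that the finite stages need not be subgroups of the limit.
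When the maps can be chosen to be injective, the group is called ultrasimplicial.
In the countable case, this means that it has a Bratteli diagram whose incidence matrices are all injective.

The problem of deciding which dimension groups are ultrasimplicial has been studied one class at a time.
Elliott showed that totally ordered groups are ultrasimplicial, and gave a simple dimension group of rank two that is not \cite{Elliott:ordered}.
For finitely generated groups the problem is the unimodular conjecture of Effros and Shen \cite{EffrosShen:difference}, which Riedel proved for simple groups with one state \cite{Riedel:positive} and disproved in general \cite{Riedel:negative}.
Handelman went on to treat simple groups with a unique state \cite{Handelman:ultra}.
The remaining case, in which the image of the state has rank one, was taken up by Maloney, who gave a necessary condition and a sufficient condition for groups that split over the kernel of the state \cite{Maloney}.
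In another direction, Mundici treated free lattice-ordered abelian groups \cite{Mundici}, and Marra proved that all lattice-ordered abelian groups are ultrasimplicial \cite{Marra}.
Finally, Maloney and Tikuisis described all dimension groups of finite rank \cite{MaloneyTikuisis}, and Tikuisis used this description to show that such a group becomes ultrasimplicial after tensoring with $\Q$ \cite{Tikuisis}.

The present paper deals with arbitrary dimension groups, and shows that every obstruction lies in the class described by Maloney and Tikuisis.
Theorem \ref{Reduction}, the main result, says that a dimension group is ultrasimplicial if and only if all of its ideals of finite rank are.
No assumption is made on the cardinality, the ideals, the states or the divisibility of the group.
Corollary \ref{Characterization} reduces the problem further, to the simple subquotients of the finite rank ideals.
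For a simple group of finite rank with a unique state, Theorem \ref{OneState} gives a necessary and sufficient condition, in terms of the short vectors in its finitely generated subgroups.
Together, these results solve the problem for every dimension group in which those subquotients have a unique state.
What we do not settle is the case of a simple group of finite rank with several extreme states, where Riedel's examples show that the answer depends on Diophantine approximation.

To see how infinite rank helps, suppose that some positive elements have been written as nonnegative integer combinations of positive elements $g_1,\dots,g_r$, and that the $g_j$ satisfy a linear relation.
There are two ways to remove it.
One can use interpolation to split the $g_j$ into pieces, as in the proof of the Effros--Handelman--Shen theorem, but this may create new relations.
Or one can perturb several of the $g_j$ by multiples of a new element, provided that there is a new element small compared with each of them.
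Neither operation is enough by itself.
We attach to $g_1,\dots,g_r$ a finite combinatorial object that records where infinitely many independent perturbations are available.
This object is unchanged by perturbing, and it becomes strictly simpler when we split along a relation that survives all perturbations.
The splitting step is due to Grillet and Shen (see \cite{Grillet,EHS}), and its use to lower the dimension of a cone is in the spirit of the subdivision arguments of \cite{Mundici,Marra}.

Section \ref{Prelim} contains the definitions and background results.
In Section \ref{Decompositions} we prove Theorem \ref{Reduction}.
Section \ref{Conditions} concerns simple groups with a unique state.
Section \ref{General} collects these results into the general characterization, and Section \ref{Rational} makes the condition of Theorem \ref{OneState} explicit for two families of groups, one of which is the family considered by Maloney.

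\section{Preliminaries}\label{Prelim}

We write $\N=\{0,1,2,\dots\}$.
The \textbf{rank} of an abelian group $G$ is the dimension of $G\otimes\Q$, and linear independence is over $\Z$ unless stated otherwise.

\begin{defn}
A \textbf{dimension group} is a directed, unperforated, partially ordered abelian group $G$ with Riesz interpolation.
An \textbf{ideal} is a convex directed subgroup, and $G\neq0$ is \textbf{simple} if its only ideals are $0$ and $G$.
A \textbf{state} on a simple dimension group is a positive homomorphism to $\R$ that takes the value $1$ at a fixed nonzero positive element.
\end{defn}

We use the following standard facts \cite{Goodearl}.
Dimension groups are torsion-free.
Ideals and quotients by ideals are again dimension groups, and sums of ideals are ideals.
The ideal generated by $g\in G^+$ is spanned, as a group, by the interval $\{e: 0\leq e\leq g\}$.
In a simple dimension group, a nonzero element is positive if and only if every state is strictly positive on it, and the image of a state is dense unless the group is cyclic.

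Interpolation will be used through the next statement, which allows finitely many equations and inequalities to be checked coordinate by coordinate.

\begin{prop}\label{Lifting}
Let $H$ be a finitely generated subgroup of a dimension group $G$, and let $F\subseteq H\cap G^+$ be finite.
Then there are a finite set $T$, a positive homomorphism $\phi:\Z^T\to G$, and a homomorphism $h\mapsto\hat h$ from $H$ to $\Z^T$, such that $\phi(\hat h)=h$ for all $h\in H$ and $\hat x\geq0$ for all $x\in F$.
\end{prop}

\begin{proof}
The group $G$ is a direct limit of simplicial groups \cite{EHS,Goodearl}.
Lift a basis of $H$ to one of these groups, and then pass to a later one in which the lifts of the elements of $F$ are positive.
\end{proof}

We identify each $b\in T$ with the corresponding basis vector of $\Z^T$, and write $\hat h(b)$ for the coordinates of $\hat h$.

\begin{defn}
A dimension group $G$ is \textbf{ultrasimplicial} if every finite subset of $G^+$ is contained in $\N g_1+\dots+\N g_r$ for some linearly independent $g_1,\dots,g_r\in G^+$.
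\end{defn}

This says exactly that $G$ is a direct limit of simplicial groups and injective positive maps.
When $G$ is countable, the direct system can be taken to be a sequence.

\begin{thm}[Riedel \cite{Riedel:positive}]\label{Riedel}
Let $\theta:\Z^n\to\R$ be a homomorphism with dense image.
Then $\Z^n$, with the positive cone $\{0\}\cup\{x:\theta(x)>0\}$, is ultrasimplicial.
\end{thm}

\begin{prop}\label{Extensions}
Let $I$ be an ideal of a dimension group $G$.
\begin{enumerate}
\item[(i)] If $G$ is ultrasimplicial then so is $I$.
\item[(ii)] If $G$ is ultrasimplicial and $I$ has finite rank then $G/I$ is ultrasimplicial.
\item[(iii)] If $I$ and $G/I$ are ultrasimplicial then so is $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) When an element of $I^+$ is written as a nonnegative combination of positive elements, those that occur with nonzero coefficient lie in $I$, by convexity.

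(ii) Lift a finite subset of $(G/I)^+$ to $G^+$, and add finitely many elements of $I^+$ that span $I\otimes\Q$.
The resulting set lies in the $\N$-span of an independent set $B\subseteq G^+$.
As in (i), $B\cap I$ spans $I\otimes\Q$.
Hence the images of the other elements of $B$ are independent in $G/I$.

(iii) Let $F\subseteq G^+$ be finite.
Choose $g_1,\dots,g_r\in G^+$, independent modulo $I$, and $a_{xl}\in\N$ such that
\[ d_x:=x-\sum_l a_{xl}g_l\in I\qquad(x\in F). \]
Take $y\in I^+$ with $-y\leq d_x\leq y$ for all $x\in F$.
By Proposition \ref{Lifting}, lift these elements to $\Z^T$ in such a way that $\hat x,\hat g_l,\hat y\geq0$ and $-\hat y\leq\hat d_x\leq\hat y$.
Let $T_0$ be the support of $\hat y$.
Then $\phi(b)\in I$ for $b\in T_0$, and $\hat d_x$ vanishes outside $T_0$.
So the positive elements $g_l'=\sum_{b\notin T_0}\hat g_l(b)\phi(b)$ are congruent to $g_l$ modulo $I$, and
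\[ x-\sum_l a_{xl}g_l'=\sum_{b\in T_0}\hat x(b)\phi(b)\in I^+. \]
These finitely many elements lie in the $\N$-span of an independent subset of $I^+$.
Adjoining the $g_l'$ to that subset gives an independent set whose $\N$-span contains $F$.
\end{proof}

\section{Decomposition using functionals}\label{Decompositions}

The goal of this section is Theorem \ref{Reduction}.
We begin with an example in which an obstruction disappears once there is room to perturb.
It also shows that the assumption on the rank in Proposition \ref{Extensions} (ii) is needed.

\begin{example}\label{ElliottEx}
Let $W=\Z[1/3]\oplus\Z$, in which a nonzero element is positive when its first coordinate is strictly positive.
This is Elliott's example.
Suppose that the three elements $x_i=(1,i)$, for $i=-1,0,1$, lay in the $\N$-span of an independent subset of $W^+$.
This subset would be a basis of a group $t\Z\oplus\Z$ with $t>0$.
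As $x_0$ is interior to the cone spanned by the basis, both coordinates of $(t,0)$ in this basis would be at least $1$, giving $t\geq2t$.
So $W$ is not ultrasimplicial.

With $g_i=(1/3,i)$ we do have
\begin{equation}\label{ExampleEqn}
x_{-1}=g_{-1}+2g_0,\qquad x_0=g_{-1}+g_0+g_1,\qquad x_1=g_{-1}+2g_1,
\end{equation}
but there is the relation $g_{-1}-2g_0+g_1=0$.
Now regard all of these elements as constant functions in the group $C(X,W)$ of locally constant functions on a Cantor set $X$.
Let $e$ be equal to $(1/9,0)$ on a nonempty proper clopen set, and to $0$ elsewhere.
The elements $g_{-1}-2e$, $g_0+e$ and $g_1+e$ are positive and still satisfy \eqref{ExampleEqn}, and they are independent.
The following theorem shows that $C(X,W)$ is in fact ultrasimplicial, although it has $W$ as a quotient.
\end{example}

\begin{thm}\label{Reduction}
A dimension group is ultrasimplicial if and only if each of its ideals of finite rank is ultrasimplicial.
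\end{thm}

For the rest of this section, fix a dimension group $G$ and a finite set $F\subseteq G^+$, and let $H$ be the subgroup generated by $F$.

\begin{defn}
A \textbf{decomposition} is a finite family $D=(f_j,g_j)_{j\in S}$, with $f_j\in\Hom(H,\Z)$ and $g_j\in G^+$, such that $f_j(F)\subseteq\N$ for all $j$ and
\[ h=\sum_{j\in S}f_j(h)g_j\qquad\text{for all }h\in H. \]
A \textbf{relation} of $D$ is a vector $v\in\Z^S$ such that $\sum_jv_jg_j=0$.
\end{defn}

Decompositions exist by Proposition \ref{Lifting}, and we want one that has no nonzero relation.
If $P\subseteq S$ and
\begin{equation}\label{Refine}
g_j=\sum_{b\in T}n_{bj}g_b'\qquad(j\in P)
\end{equation}
for some finite set $T$, some $g_b'\in G^+$ and some $n_{bj}\in\N$, then we obtain a new decomposition by replacing the pairs indexed by $P$ with the pairs
\[ (f_b',g_b'),\qquad f_b'=\sum_{j\in P}n_{bj}f_j\qquad(b\in T). \]
We call this the \textbf{refinement} of $D$ along \eqref{Refine}.

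We now introduce the combinatorial data that control the proof.
For $m\in\N^S$, set
\[ E(m):=\{e\in G^+: m_je\leq g_j\ \ \forall j\in S\}. \]
Say that $m$ is \textbf{large} if $E(m)$ spans a group of infinite rank.
Any vector in $\N^S$ below a large vector is large.
More generally, say that $m\in(\N\cup\{\infty\})^S$ is large if every vector in $\N^S$ below it is large.
The supremum of a chain of large vectors is large, so every large vector lies below a maximal one.
We call the maximal large vectors the \textbf{facets} of $D$.
There are only finitely many of them, because a finite product of well-ordered sets has no infinite antichain (Dickson's lemma).

Call an index $j$ \textbf{thin} if the ideal generated by $g_j$ has finite rank.
This ideal is spanned by the interval from $0$ to $g_j$, so $j$ is thin exactly when every facet vanishes at $j$.

For a facet $m$, set $\sigma(m):=\{j:m_j=\infty\}$, and define its \textbf{weight} to be
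\[ w(m):=\Big(\rank\Span\{f_j:j\in\sigma(m)\},\ \ |\sigma(m)|,\ \sum_{j\notin\sigma(m)}m_j\Big)\in\N^3. \]
Weights are ordered lexicographically.
The \textbf{complexity} of $D$ is the finite multiset of the weights of its facets.
One multiset is smaller than another if, at the largest weight where their multiplicities differ, it has the smaller multiplicity.
This is a well-ordering \cite{DershowitzManna}.

Finally, say that $D$ is \textbf{generic} if, for every relation $v$ and every facet $m$, there exists $h\in H\otimes\Q$ such that
\begin{equation}\label{Generic}
v_j=f_j(h)\qquad\text{for all }j\in\sigma(m).
\end{equation}

The next three lemmas play the following roles.
\begin{itemize}
\item Lemma \ref{Thin} removes the relations among the thin indices, without changing the complexity.
\item Lemma \ref{Perturb} makes a decomposition generic, without changing the complexity or the pairs with thin indices.
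\item Lemma \ref{Cut} uses any other relation of a generic decomposition to lower the complexity.
\end{itemize}

\begin{lemma}\label{Thin}
Suppose that the finite rank ideals of $G$ are ultrasimplicial.
Then every decomposition has a refinement, of the same complexity, in which the elements of $G^+$ with thin indices are independent.
\end{lemma}

\begin{proof}
Let $P$ be the set of thin indices.
The ideal $I$ generated by the $g_j$ with $j\in P$ has finite rank.
So there is an expression \eqref{Refine} in which the $g_b'$ are independent elements of $I^+$.
In the resulting refinement, the thin indices are exactly those in $T$.
Large vectors vanish at thin indices, and the other pairs have not changed.
Hence the facets and their weights are the same as before.
\end{proof}

\begin{lemma}\label{Perturb}
For every decomposition $(f_j,g_j)_{j\in S}$, there is a generic decomposition $(f_j,\tilde g_j)_{j\in S}$ that has the same facets and satisfies $\tilde g_j=g_j$ for all thin $j$.
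\end{lemma}

\begin{proof}
We first describe a single perturbation.
Let $\sigma$ be the set of infinite coordinates of some facet, and let $k\in\Z^S$ be supported in $\sigma$ and satisfy $\sum_jk_jf_j=0$.
Choose a positive integer $N$ that exceeds every finite coordinate of every facet, and such that $N\geq2|k_j|$ for all $j$.
The vector that is $N$ on $\sigma$ and $0$ elsewhere is large.
So we may choose $e\in G^+$, outside any prescribed finite dimensional subspace of $G\otimes\Q$, such that
\[ Ne\leq g_j\qquad(j\in\sigma). \]
Set $g_j':=g_j+k_je$.
Then $2g_j'\geq g_j$, so $g_j'\geq0$ by unperforation.
Since $\sum_jk_jf_j=0$, the family $(f_j,g_j')$ is a decomposition.
Write $E'(m)$ for the sets associated with it.

We claim that the two decompositions have the same large vectors.
Let $m\in\N^S$, and let $m^*$ be the vector that is equal to $N$ on $\sigma$ and agrees with $m$ elsewhere.
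Let us show that
\begin{equation}\label{Spans}
E(m)\cup E'(m)\subseteq\Span\big(E(m)\cap E'(m)\big)+\Span E(m^*).
\end{equation}
Take $x\in E(m)\cup E'(m)$.
By Proposition \ref{Lifting}, lift $x$, $e$ and the $g_j$ to positive elements of some $\Z^T$, preserving the inequalities $Ne\leq g_j$ for $j\in\sigma$, as well as the inequalities which say that $x\in E(m)$, or that $x\in E'(m)$, as the case may be.
The lifts $\hat g_j'=\hat g_j+k_j\hat e$ are then positive too.
Now $x$ is a sum of elements $\phi(b)$ with $\hat x(b)\geq1$, and for each such $b$ there are two possibilities.
If $\hat e(b)=0$, then $m_j\leq\hat g_j(b)=\hat g_j'(b)$ for all $j$, and so $\phi(b)\in E(m)\cap E'(m)$.
If $\hat e(b)\geq1$, then $N\leq\hat g_j(b)$ for $j\in\sigma$, while $m_j\leq\hat g_j(b)=\hat g_j'(b)$ for $j\notin\sigma$, and so $\phi(b)\in E(m^*)$.
This proves \eqref{Spans}.

If $E(m^*)$ spans a group of finite rank, then \eqref{Spans} shows that $m$ is large for both decompositions or for neither.
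Otherwise, $m^*$ lies below a facet of the original decomposition, and by the choice of $N$ this facet is infinite on all of $\sigma$.
Hence every vector that agrees with $m$ outside $\sigma$ is large for the original decomposition.
This applies to $m$ itself, and also to the vector $m^\dagger$ obtained from $m$ by doubling its coordinates in $\sigma$.
Since $g_j\leq2g_j'$, unperforation gives $E(m^\dagger)\subseteq E'(m)$.
Thus $m$ is large for both decompositions, and the claim is proved.

Now, for each facet $m$, choose a basis of the group of vectors $k\in\Z^S$ that are supported in $\sigma(m)$ and satisfy $\sum_jk_jf_j=0$.
List all of these vectors as $k^{(1)},\dots,k^{(r)}$.
Perturb along each of them in turn, which is possible because the facets never change.
At step $i$, choose the element $e_i$ outside the rational span of the original $g_j$ and $e_1,\dots,e_{i-1}$.
The result is a decomposition with
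\[ \tilde g_j=g_j+\sum_ik^{(i)}_je_i. \]
The vectors $k^{(i)}$ vanish at the thin indices, so $\tilde g_j=g_j$ for thin $j$.
If $v$ is a relation of this decomposition, then
\[ \sum_jv_jg_j+\sum_i(k^{(i)}\cdot v)e_i=0, \]
and therefore $k^{(i)}\cdot v=0$ for all $i$.
So for each facet $m$, the numbers $v_j$ with $j\in\sigma(m)$ satisfy every linear relation that is satisfied by the corresponding functionals $f_j$.
This is equivalent to the existence of $h$ as in \eqref{Generic}.
\end{proof}

\begin{lemma}\label{Cut}
Suppose that a generic decomposition $D$ has a relation that is nonzero at some index that is not thin.
Then $D$ has a refinement of strictly smaller complexity.
\end{lemma}

\begin{proof}
Let $v$ be this relation, and set $P:=\{j:v_j\neq0\}$.
Apply Proposition \ref{Lifting} to the elements $g_j$ with $j\in P$, and set $n_{bj}:=\hat g_j(b)$ and $g_b':=\phi(b)$.
This gives an expression \eqref{Refine} such that
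\begin{equation}\label{Balanced}
\sum_{j\in P}n_{bj}v_j=0\qquad(b\in T).
\end{equation}
Discard those $b$ for which every $n_{bj}$ is zero.
As $v$ does not vanish anywhere on $P$, \eqref{Balanced} then implies that
\begin{equation}\label{AtLeastTwo}
\sum_{j\in P}n_{bj}\geq2\qquad(b\in T).
\end{equation}
Let $D'$ be the resulting refinement, which is indexed by $S'=(S\setminus P)\amalg T$.

For a vector $m'$ indexed by $S'$, define a vector $\pi(m')$ indexed by $S$ by
\[ \pi(m')_j:=m_j'\quad(j\notin P),\qquad\pi(m')_j:=\sum_{b\in T}n_{bj}m_b'\quad(j\in P), \]
where $0\cdot\infty=0$.
If $m'$ is finite, then \eqref{Refine} shows that the set $E(m')$ formed in $D'$ is contained in the set $E(\pi(m'))$ formed in $D$.
It follows that $\pi$ takes large vectors, finite or not, to large vectors.

Let $m'$ be a facet of $D'$, and choose a facet $m$ of $D$ with $\pi(m')\leq m$.
Observe that an index in $\sigma(m')\setminus T$ belongs to $\sigma(m)$, and that for $b\in\sigma(m')\cap T$, every $j$ with $n_{bj}\neq0$ belongs to $\sigma(m)$.
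In particular, the functionals indexed by $\sigma(m')$ lie in the span of those indexed by $\sigma(m)$.
We distinguish three cases.

\begin{enumerate}
\item[Case 1.] $m$ vanishes on $P$. \\
Then $m'$ vanishes on $T$.
On vectors supported in $S\setminus P$, the notions of largeness for $D$ and $D'$ agree.
So $m'=m$ by the maximality of $m'$, and the two weights are equal.

\item[Case 2.] $P$ meets $\sigma(m)$. \\
Take $h$ as in \eqref{Generic}.
If $j\in\sigma(m')\setminus T$ then $f_j(h)=v_j=0$.
If $b\in\sigma(m')\cap T$ then $f_b'(h)=0$ by \eqref{Balanced}.
On the other hand, $f_j(h)\neq0$ for $j\in P\cap\sigma(m)$.
So the first entry of $w(m')$ is smaller than that of $w(m)$.

\item[Case 3.] $m$ is finite on $P$, and does not vanish on $P$. \\
Then $m'$ is finite on $T$, so $\sigma(m')\subseteq\sigma(m)$.
If this inclusion is proper, then the first entry of the weight does not increase and the second one decreases.
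If it is an equality, then the first two entries are unchanged.
The third one then decreases, since $m_j'\leq m_j$ for $j\notin P$ and, by \eqref{AtLeastTwo},
\[ \sum_{b\in T}m_b'\leq\frac12\sum_{j\in P}\pi(m')_j<\sum_{j\in P}m_j. \]
\end{enumerate}

Since $P$ contains an index that is not thin, some facet of $D$ does not vanish on $P$.
Let $w_0$ be the largest weight of such a facet.
In Cases 2 and 3 we have $w(m')<w(m)\leq w_0$.
So the facets of $D'$ of weight at least $w_0$ are facets of $D$ that vanish on $P$, with their weights unchanged.
Thus no weight above $w_0$ gains multiplicity, and $w_0$ loses multiplicity.
\end{proof}

We can now put the three lemmas together.

\begin{proof}[Proof of Theorem \ref{Reduction}]
Necessity is Proposition \ref{Extensions} (i).
Suppose that the finite rank ideals of $G$ are ultrasimplicial, and let $F\subseteq G^+$ be finite.
Choose a decomposition of least complexity, and apply Lemma \ref{Thin} followed by Lemma \ref{Perturb}.
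We obtain a generic decomposition $(f_j,g_j)$, still of least complexity, that has no nonzero relation supported on the thin indices.
By Lemma \ref{Cut}, it has no other nonzero relation either.
Hence the $g_j$ are independent, and $F$ lies in their $\N$-span.
\end{proof}

\section{Necessary and sufficient conditions for groups with one state}\label{Conditions}

In this section, $G$ is a simple dimension group of finite rank $n$ with a unique state $\tau$, so that $G^+=\{0\}\cup\{g:\tau(g)>0\}$.
Extend $\tau$ linearly to $V:=G\otimes\R$, and fix a Euclidean norm on $V$.
By a \textbf{lattice} in $G$ we mean a finitely generated subgroup of rank $n$.

When $\tau(G)$ has rank one, the image of a lattice $H$ has the form $t_H\Z$ with $t_H>0$, and we set
\[ \rho(H):=\inf\Big\{\frac{\|h\|}{t_H}\ :\ h\in H\setminus\{0\},\ |\tau(h)|<n\,t_H\Big\}. \]
Changing the norm changes $\rho$ only by a bounded factor.
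If $n=1$ then $\rho(H)=\infty$.
Part (i) of the next theorem is known \cite{Riedel:positive,Handelman:ultra}, and is included to make the statement complete.

\begin{thm}\label{OneState}
Let $G$ be a simple dimension group of finite rank with a unique state $\tau$.
\begin{enumerate}
\item[(i)] If $\tau(G)$ has rank at least two, then $G$ is ultrasimplicial.
\item[(ii)] If $\tau(G)$ has rank one, then $G$ is ultrasimplicial if and only if, for every finite set $F\subseteq G$, the function $\rho$ is unbounded on the lattices that contain $F$.
\end{enumerate}
\end{thm}

In case (i), every finite set lies in a lattice on which $\tau$ has dense image, and Theorem \ref{Riedel} applies.
Part (ii) is clear when $n=1$.
So assume that $n\geq2$ and that $\tau(G)$ has rank one, and fix $x_0\in V$ with $\tau(x_0)=1$.

\begin{proof}[Proof of necessity in (ii)]
Let $F\subseteq G$ be finite, let $K\geq2\|x_0\|$, and set
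\[ Y:=\{x\in V:\tau(x)=1,\ \|x\|\leq K\}. \]
Since $Y$ is compact and $G\otimes\Q$ is dense in $V$, there is a finite subset of $G^+$ that spans a cone containing $Y$ in its interior.
We may assume that the group it generates contains $F$.
As $G$ is ultrasimplicial, we obtain a lattice $H\supseteq F$ with a basis $b_1,\dots,b_n\in G^+$ whose dual basis $f_1,\dots,f_n$ is strictly positive on $Y$.
Write $t=t_H$, so that $\tau(b_j)\geq t$ for all $j$.

Let $h\in H$ be nonzero, with $0\leq\tau(h)<nt$.
Suppose first that $\tau(h)>0$.
If $h/\tau(h)\in Y$ then every $f_j(h)$ is at least $1$, which gives $\tau(h)\geq nt$.
Hence $\|h\|>K\tau(h)\geq Kt$.
Suppose next that $\tau(h)=0$.
From $\sum_jf_j(x_0)\tau(b_j)=1$ we get $tf_j(x_0)\leq1$ for all $j$.
If $\|h\|\leq Kt/2$ then $x_0\pm h/t\in Y$, so that $|f_j(h)|<tf_j(x_0)\leq1$ for all $j$, and $h=0$.
Thus $\rho(H)\geq K/2$.
\end{proof}

For sufficiency, we work in coordinates.
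Let $\xi_0,\dots,\xi_{n-1}$ be the coordinate functionals on $\R^n$, and set $\mathbb A:=\{x:\xi_0(x)=1\}$.
Call a basis $f_0,\dots,f_{n-1}$ of $\Hom(\Z^n,\Z)$ \textbf{admissible} if $\xi_0=\sum_ja_jf_j$ with every $a_j>0$.
Equivalently, $\xi_0$ is strictly positive on the dual basis of $\Z^n$.
The \textbf{denominator} of a rational point $\theta\in\mathbb A$ is the least positive integer $\lambda$ such that $\lambda\theta\in\Z^n$.

\begin{lemma}\label{GoodPoints}
Let $\theta\in\mathbb A$ be either irrational, or rational with denominator $\lambda\geq n$.
Then there is an admissible basis that is strictly positive at $\theta$.
\end{lemma}

\begin{proof}
If $\theta$ is irrational, then evaluation at $\theta$ is a homomorphism on $\Hom(\Z^n,\Z)$ with dense image.
For a large integer $M$, the functionals $\xi_0$ and $M\xi_0\pm\xi_l$ are strictly positive at $\theta$.
By Theorem \ref{Riedel}, they lie in the $\N$-span of an independent family $(f_j)$ that is strictly positive at $\theta$.
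This family generates every $\xi_l$, so it is a basis.
Each $f_j$ occurs with nonzero coefficient in some $\xi_l$, and therefore with strictly positive coefficient in $M\xi_0$.

Now suppose that $\theta$ is rational.
If $n=2$, then $\xi_1(\theta)$ is not an integer, so it is the mediant of two Farey neighbours $d_1/\lambda_1$ and $d_2/\lambda_2$ with $\lambda_1,\lambda_2>0$.
We take the basis dual to $(\lambda_1,d_1),(\lambda_2,d_2)$.

If $n\geq3$, then all pairs consisting of a primitive functional $a$ and a primitive vector $c$ with $a(c)=\lambda$ are equivalent under $GL_n(\Z)$.
Indeed, we may assume that $a=\xi_0$ and $c=(\lambda,c')$.
The stabilizer of $\xi_0$ allows us to apply $GL_{n-1}(\Z)$ to $c'$ and to add multiples of $\lambda$ to its entries.
We can therefore take $c'$ first to $(d,0,\dots,0)$ with $\gcd(d,\lambda)=1$, then to $(d,\lambda,0,\dots,0)$, and then to $(1,0,\dots,0)$.
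It follows that there is a basis of $\Z^n$ in which $\lambda\theta$ has coordinates $(1,\dots,1)$ and $\xi_0$ has coordinates $(1,\dots,1,\lambda-n+1)$.
Its dual basis is as required.
\end{proof}

The remaining points of $\mathbb A$ can be approached from one side, as follows.

\begin{lemma}\label{BadPoints}
Let $\theta\in\mathbb A$ be rational, and let $Q_i\subseteq\mathbb A$ be nonempty compact sets that converge to $\{\theta\}$.
Suppose that there is a primitive $u_1\in\Hom(\Z^n,\Z)$ such that $u_1(\theta)=0$ and, for all $i$,
\[ 0<\max_{Q_i}u_1\leq2\min_{Q_i}u_1. \]
Then for all large $i$ there is an admissible basis that is strictly positive on $Q_i$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the denominator of $\theta$.
Extend $u_1$ to a basis $u_1,\dots,u_{n-1}$ of the integer functionals that vanish at $\theta$, and choose an integer functional $u_0$ with $u_0(\lambda\theta)=1$.
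Then $u_0,\dots,u_{n-1}$ is a basis of $\Hom(\Z^n,\Z)$.
Set
\[ \gamma_i:=\min_{Q_i}u_1,\qquad\eta_i:=\max_{j\geq1}\max_{Q_i}|u_j|,\qquad M_i:=\lfloor\eta_i/\gamma_i\rfloor+1, \]
so that $0<\gamma_i\leq\eta_i\to0$.
Define $f_1:=u_1$ and $f_j:=u_j+M_iu_1$ for $j\geq2$.
On $Q_i$ we have
\[ 0<f_j\leq\eta_i+2(\eta_i+\gamma_i)\leq5\eta_i\qquad(j\geq1). \]
Since $\xi_0-\lambda u_0$ vanishes at $\theta$, we can write
\[ \xi_0-\lambda u_0=\sum_{j\geq1}(a_j+\lambda c_j)f_j \]
with integers $a_j,c_j$ such that $1\leq a_j\leq\lambda$.
Put $f_0:=u_0+\sum_{j\geq1}c_jf_j$.
Then $f_0,\dots,f_{n-1}$ is a basis, and it is admissible because $\xi_0=\lambda f_0+\sum_{j\geq1}a_jf_j$.
On $Q_i$ we have $\lambda f_0\geq1-5n\lambda\eta_i$, which is strictly positive for large $i$.
\end{proof}

\begin{proof}[Proof of sufficiency in (ii)]
Let $F\subseteq G^+\setminus\{0\}$ be finite, and choose $r>0$ such that $\|x/\tau(x)-x_0\|\leq r$ for all $x\in F$.
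Take lattices $H_i\supseteq F$ with $\rho_i:=\rho(H_i)\to\infty$, and write $t_i=t_{H_i}$.

By Hermite's reduction theory \cite{Cassels}, the group $H_i\cap\ker\tau$ has a basis $y_{i,1},\dots,y_{i,n-1}$ such that
\[ |s_l|\,\|y_{i,l}\|\leq C\,\Big\|\sum_{l'}s_{l'}y_{i,l'}\Big\| \]
for all real $s_1,\dots,s_{n-1}$ and all $l$, where $C$ depends only on $n$.
Complete this to a basis of $H_i$ with an element $y_{i,0}$ such that $\tau(y_{i,0})=t_i$.
This basis identifies $V$ with $\R^n$, $H_i$ with $\Z^n$, and $\tau/t_i$ with $\xi_0$.
Let $\theta_i\in\mathbb A$ be the point corresponding to $t_ix_0$.
Adjusting $y_{i,0}$ by an element of $H_i\cap\ker\tau$, we may assume that $\theta_i\in\{1\}\times[0,1]^{n-1}$.
Passing to a subsequence, we may assume that $\theta_i$ converges to a point $\theta$.

The points $t_ix/\tau(x)$, for $x\in F$, lie in the box $Q_i\subseteq\mathbb A$ with centre $\theta_i$ and half-widths
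\[ \epsilon_{i,l}:=\frac{Crt_i}{\|y_{i,l}\|}\leq\frac{Cr}{\rho_i}\qquad(l=1,\dots,n-1). \]
These boxes converge to $\{\theta\}$.
It suffices to find, for some $i$, an admissible basis that is strictly positive on $Q_i$.
Its dual basis is then a basis of $H_i$ that lies in $G^+$ and contains $F$ in its $\N$-span.

Lemma \ref{GoodPoints} provides such a basis for large $i$, unless $\theta$ is rational with denominator $\lambda<n$.
In that case, $\lambda\theta$ corresponds to an element $h_i\in H_i$ with $\tau(h_i)=\lambda t_i$, so that $\|h_i\|\geq\rho_it_i$.
Hence
\[ \sum_{l\geq1}|\xi_l(\theta_i-\theta)|\,\|y_{i,l}\|\geq\|t_ix_0-h_i/\lambda\|\geq t_i\big(\rho_i/n-\|x_0\|\big). \]
After passing to another subsequence, there is therefore an index $l$ such that $\xi_l(\theta_i-\theta)$ has constant sign and
\[ |\xi_l(\theta_i-\theta)|\geq3\epsilon_{i,l}\qquad\text{for all }i. \]
Let $u_1$ be the primitive integer multiple of $\xi_l-\xi_l(\theta)\xi_0$ that is positive at the points $\theta_i$.
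Then $u_1$ satisfies the hypothesis of Lemma \ref{BadPoints}, and that lemma provides the required basis.
\end{proof}

\section{Characterization of ultrasimplicial dimension groups}\label{General}

Combining the preceding sections gives the following.

\begin{cor}\label{Characterization}
For a dimension group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is ultrasimplicial.
\item[(ii)] Whenever $I\subseteq J$ are ideals of finite rank and $J/I$ is simple, $J/I$ is ultrasimplicial.
\end{enumerate}
If each of the groups $J/I$ in (ii) has a unique state, then these conditions hold if and only if each $J/I$ whose state has image of rank one satisfies the condition in Theorem \ref{OneState} (ii).
\end{cor}

\begin{proof}
Parts (i) and (ii) of Proposition \ref{Extensions} show that (i) implies (ii).
Conversely, let $J$ be an ideal of finite rank.
Quotients by ideals are torsion-free, so the rank strictly increases along any chain of ideals of $J$.
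Hence $J$ has a finite chain of ideals with simple quotients, and $J$ is ultrasimplicial by (ii) and Proposition \ref{Extensions} (iii).
Now Theorem \ref{Reduction} gives (i).
The last statement follows from Theorem \ref{OneState}.
\end{proof}

Here are some classes to which this applies.
Part (ii) is Marra's theorem \cite{Marra}.

\begin{cor}\label{Classes}
A dimension group $G$ is ultrasimplicial in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ has no nonzero ideal of finite rank.
This includes all simple dimension groups of infinite rank, and the group $C(X,G_0)$ for any dimension group $G_0$ and any Cantor set $X$.
\item[(ii)] $G$ is lattice-ordered.
\item[(iii)] $pG=G$ for some integer $p\geq2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) This is immediate from Theorem \ref{Reduction}.
For the last example, note that a nonzero ideal of $C(X,G_0)$ contains $g\cdot C(U,\Z)$ for some nonzero $g\in G_0^+$ and some nonempty clopen set $U$.

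(ii) The simple subquotients of $G$ are lattice-ordered, and so they are ordered subgroups of $\R$ by H\"older's theorem.
Those of finite rank either have rank one or are covered by Theorem \ref{OneState} (i).

(iii) The hypothesis passes to ideals and quotients, so we may assume that $G$ is simple of finite rank $n$.
Then $G$ has finitely many extreme states, say $k$, and they are linearly independent \cite[Theorem 1.4]{EffrosShen:geometry}.
So we can identify $G\otimes\R$ with $\R^k\times\R^{n-k}$ in such a way that the nonzero positive elements of $G$ are those in $\Omega:=(0,\infty)^k\times\R^{n-k}$.

Let $F\subseteq G\cap\Omega$ be finite.
Choose $z_1,\dots,z_k\in(0,\infty)^k$, close to the standard basis, whose cone contains the projection of $F$ in its interior.
Let $\nu_0,\dots,\nu_{n-k}$ be the vertices of a simplex in $\R^{n-k}$ that has $0$ in its interior.
For large $M$, the vectors $(z_1,M\nu_l)$, together with $(z_2,0),\dots,(z_k,0)$, form a basis that lies in $\Omega$ and in which the elements of $F$ have strictly positive coordinates.
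This is an open condition on the basis, and it is unaffected by positive scaling.

Let $H\supseteq F$ be a finitely generated subgroup of rank $n$.
Since $SL_n(\Z[1/p])$ is dense in $SL_n(\R)$, the condition is satisfied by some $\Z[1/p]$-basis of $H[1/p]\subseteq G$.
Dividing this basis by a power of $p$ makes the coordinates of the elements of $F$ integers.
\end{proof}

\section{Classification of two families with a rational state}\label{Rational}

We now evaluate the condition of Theorem \ref{OneState} (ii) in two cases.
The first consists of the groups considered in \cite{Maloney}.

\begin{cor}\label{Split}
Let $\Z\subseteq U\subseteq\Q$ be a noncyclic group, let $M$ be a nonzero torsion-free abelian group of finite rank, and let $L\subseteq M$ be a free subgroup of the same rank.
Give $G=U\oplus M$ the positive cone $\{0\}\cup\{(u,x):u>0\}$.
Then $G$ is ultrasimplicial if and only if one of the following holds.
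\begin{enumerate}
\item[(a)] There are infinitely many primes $p$ for which $U/\Z$ and $M/L$ both have nonzero $p$-torsion.
\item[(b)] There is a prime $p$ for which $U/\Z$ and $M/L$ both have infinite $p$-primary part.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (a) and (b) are unchanged if $\Z$ and $L$ are replaced by larger finitely generated subgroups of $U$ and $M$.
After such a replacement we rescale $U$, so that its chosen subgroup is again $\Z$.

Suppose that (a) or (b) holds.
Given a finite set $F\subseteq G$, we may assume that $F\subseteq\Z\oplus L$.
There is an integer $\lambda\geq n=\rank G$ such that $1/\lambda\in U$ and some $\nu\in M$ has order $\lambda$ modulo $L$.
Since $U$ is noncyclic, there are arbitrarily large multiples $q$ of $\lambda$ with $1/q\in U$.
The lattice
\[ H=\Z(1/q,\nu)+(0\oplus L) \]
contains $\Z\oplus L$, and $t_H=1/q$.
If $h\in H$ is nonzero and $|\tau(h)|<n/q$, then the second coordinate of $h$ is a nonzero element of $\lambda^{-1}L$.
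So $\rho(H)\geq cq$, where $c>0$ does not depend on $q$.

If neither condition holds, then we may arrange that no prime gives torsion in both $U/\Z$ and $M/L$.
By primary decomposition, every lattice $H\supseteq\Z\oplus L$ is then the direct sum of its intersections with $U$ and $M$.
Thus $(t_H,0)\in H$, and $\rho(H)\leq\|(1,0)\|$.
\end{proof}

In the second case, the answer depends on how close the group is to being split.
The same numerical threshold appears in Handelman's work on realizations by matrices with equal row and column sums \cite{Handelman:realizing}.

\begin{cor}\label{FreeKernel}
Let $G$ be a simple dimension group of rank $n\geq2$ with a unique state $\tau$, such that $\tau(G)$ has rank one and $\ker\tau$ is finitely generated.
Then $G$ fails to be ultrasimplicial if and only if it has a subgroup $R$ of rank one such that
\[ [\tau(G):\tau(R)]<n. \]
\end{cor}

\begin{proof}
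Suppose that $R$ exists, and let $\lambda$ be the index.
A lattice $H\supseteq\ker\tau$ is equal to $\tau^{-1}(t_H\Z)$, so it contains the element of $R$ at which $\tau$ takes the value $\lambda t_H$.
The norm of this element is a fixed multiple of $t_H$.
Hence $\rho$ is bounded on these lattices.

Conversely, suppose that $G$ is not ultrasimplicial.
Write $\tau(G)$ as an increasing union of groups $t_i\Z$, with $t_i>0$ and $t_i\to0$, and set $H_i:=\tau^{-1}(t_i\Z)$.
By Theorem \ref{OneState}, the numbers $\rho(H_i)$ are bounded.
So there are a constant $K$ and nonzero elements $h_i\in H_i$ with $0\leq\tau(h_i)<nt_i$ and $\|h_i\|\leq Kt_i$.
Since $H_1\cap\ker\tau=G\cap\ker\tau$ is discrete in $V$, we have $\tau(h_i)\neq0$ for large $i$.
The elements $(t_1/t_i)h_i$ form a bounded sequence in the lattice $H_1$.
Along a subsequence they are therefore equal to a single element $h$, with $\tau(h)=jt_1$ and $0<j<n$.
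The group $R:=G\cap\Q h$ contains the corresponding $h_i$, so $\tau(R)\supseteq j\tau(G)$.
As $\tau(G)$ has rank one, the index of $j\tau(G)$ in it is at most $j$.
\end{proof}

\begin{question}
By Corollary \ref{Characterization} and Theorem \ref{OneState}, the only case of the problem that is not decided here is that of a simple dimension group of finite rank with at least two extreme states.
Both answers occur in this case, by Corollary \ref{Classes} (iii) and \cite{Riedel:negative}.
Is there a criterion for these groups that is comparable to Theorem \ref{OneState}?
\end{question}

\end{document}
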